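\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\sE{{\mathcal E}} \def\sF{{\mathcal F}}
\def\sH{{\mathcal H}} \def\sN{{\mathcal N}}
\def\bE{{\mathbb E}} \def\bP{{\mathbb P}} \def\bR{{\mathbb R}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title{\bf A short proof of the Harnack inequality for Dirichlet forms with a local and a non-local part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sE$ be the sum of a uniformly elliptic Dirichlet form with measurable coefficients and a symmetric jump form on $\bR^d$. Foondun derived a Harnack inequality and a H\"older estimate for $\sE$-harmonic functions from bounds on the heat kernel. We prove both results, under the same assumptions, from two test functions and the Sobolev and Poincar\'e inequalities. The proof of the Harnack inequality needs no heat kernel estimate, no De Giorgi or Moser iteration, no covering lemma and no John--Nirenberg inequality. It also gives the dependence of the constant on the radius.
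\end{abstract}

\section{Introduction}

This note gives a short proof of Foondun's Harnack inequality \cite[Theorem 2.7]{Fo} for the Dirichlet form
\begin{equation}\label{form}
\begin{split}
\sE(f,g)={}&\frac12\int_{\bR^d}\nabla f(x)\cdot a(x)\nabla g(x)\,dx\\
&+\int_{\bR^d}\int_{\bR^d}(f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy.
\end{split}
\end{equation}
The matrix $a$ is uniformly elliptic and merely measurable. The kernel $J$ has no prescribed order and no lower bound. Foondun's regularity theorem \cite[Theorem 2.6]{Fo} follows from the same estimates, and we prove it too. For $J=0$ these results go back to Moser \cite{M2} and De Giorgi \cite{De}. We do not assume that case.

The proof compares a positive solution $u$ with its geometric mean $m$ over a ball. Testing the equation with $\eta^2/u$, where $\eta$ is a cutoff, gives an identity with two positive terms. The local term shows that $u$ is comparable to $m$ on most of the ball, and that $m$ changes slowly when the ball moves. The non-local term bounds the effect of jumps out of the ball in terms of $m$. A maximum principle then turns ``on most of the ball'' into a bound on all of a smaller ball, with an error that is a small multiple of $\sup u$. A weighted supremum absorbs this error.

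The closest earlier proofs proceed as follows.
\begin{itemize}
\item In \cite{Fo}, upper and lower heat kernel bounds are obtained by Davies' method, Meyer's construction and Nash's argument. They yield exit time and hitting estimates, which are combined with the L\'evy system in the scheme of Bass and Levin \cite{BL}. None of these steps occurs below. In particular, we neither use nor reprove the heat kernel bounds.
\item Chen and Kumagai \cite{CK} prove a parabolic Harnack inequality under somewhat different conditions on $J$, again through heat kernel and hitting estimates. Chen and Meng \cite{CM} have recently treated operators in non-divergence form by the method of Krylov and Safonov.
\item Garain and Kinnunen \cite{GK}, following \cite{DKP}, give an analytic proof for kernels of fractional type, which also covers nonlinear equations; see also \cite{Ga}. They combine a local bound proved by iteration, a tail estimate and a weak Harnack inequality. For general Dirichlet forms, Hu and Yu \cite{HY} obtain the weak Harnack inequality from a growth lemma and the John--Nirenberg inequality. Our proof does not pass through a weak Harnack inequality.
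\item For $J=0$, the short argument of Li and Zhang \cite{LZ} starts from the two main estimates of De Giorgi's theory and adds a Calder\'on--Zygmund decomposition.
\end{itemize}

The individual devices used here are known, and the simplification lies in how they are combined. The level set argument in Proposition \ref{max} is that of Stampacchia's maximum principle \cite{St}. Truncating along a barrier, instead of multiplying by a cutoff, appears in \cite{CCV}, and Tilli \cite{Ti} has replaced De Giorgi's iteration by a differential inequality in the local case. The logarithmic estimate is Moser's \cite{M1,M2}, and the identity behind it is the ground state representation; see \cite{FLW}. Bounding the tail of a solution by testing the equation is an idea of \cite{DKP}, where the bound is in terms of $\sup u$. Bombieri and Giusti \cite{BG} showed that an absorption argument can replace the John--Nirenberg inequality, and the weighted supremum is a standard tool, used for instance in \cite{LZ}. The induction over scales in the regularity theorem follows \cite{BL,Si}.

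Section 2 states the results and Section 3 contains the two estimates. The regularity theorem is proved in Section 4. The Harnack inequality is proved in Section 5, which is independent of Section 4.

\section{Statement of results}

Let $d\ge1$. We write $B(x,r)$ for an open ball, $|A|$ for Lebesgue measure, and $\av{f}{A}$ for the average of $f$ over $A$. The functions $a$ and $J\ge0$ are measurable. The assumptions are those of \cite{Fo}.

\begin{assumption}\label{ass1}
The matrix $a(x)$ is symmetric, and there is $\Lambda>0$ such that $\Lambda^{-1}|\xi|^2\le \xi\cdot a(x)\xi\le\Lambda|\xi|^2$ for all $x,\xi\in\bR^d$.
\end{assumption}

\begin{assumption}\label{ass2}\
\begin{enumerate}[(a)]
\item There are a function $\tilde J$ and constants $K_1,K_2$ such that $J(x,y)\le\tilde J(|x-y|)$ for $|x-y|\le1$, and
\[
\int_{|h|\le1}|h|^2\tilde J(|h|)\,dh\le K_1,\qquad
\int_{|x-y|>1}J(x,y)\,dy\le K_2\quad\text{for all }x.
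\]
\item $J(x,y)=J(y,x)$ for all $x,y$.
\item There are constants $\kappa,\beta$ and numbers $1<k_r\le\kappa r^{-\beta}$, $r\in(0,1]$, such that for every $x_0\in\bR^d$,
\[
J(x,z)\le k_rJ(y,z)\qquad\text{if }x,y\in B(x_0,r/2)\text{ and }z\notin B(x_0,r).
\]
\end{enumerate}
\end{assumption}

Part (c) forces $\beta\ge0$. Put $K=K_1+K_2$. The letter $c$, with or without a subscript, denotes a positive constant depending only on $d$, $\Lambda$ and $K$. Without a subscript it may change from line to line. By (a),
\begin{equation}\label{levy}
\int(1\wedge|x-y|^2)J(x,y)\,dy\le K\qquad\text{for all }x.
\end{equation}
Since $\|f(\cdot+h)-f\|_2\le|h|\,\|\nabla f\|_2$, we also have, for $f\in H^1(\bR^d)$,
\begin{equation}\label{norms}
\frac1{2\Lambda}\|\nabla f\|_2^2\le\sE(f,f)\le\Big(\frac\Lambda2+K_1\Big)\|\nabla f\|_2^2+4K_2\|f\|_2^2 .
\end{equation}
So the domain $\sF$, the closure of $C_c^1(\bR^d)$ for the norm $(\sE(f,f)+\|f\|_2^2)^{1/2}$, is $H^1(\bR^d)$.

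As in \cite{Fo}, $X$ is the Hunt process of the regular Dirichlet form $(\sE,\sF)$. Its state space is $\bR^d\setminus\sN$, where the set $\sN$ has capacity zero and is chosen so that $X_t$ has a density $p(t,x,\cdot)$ under $\bP^x$ for all $t>0$ and $x\notin\sN$. Functions are taken to vanish at the cemetery point. Let $\tau_D=\inf\{t>0:X_t\notin D\}$. A Borel function $u$ is \emph{harmonic} in $D$ if $u(X_{t\wedge\tau_D})$ is a $\bP^x$-martingale for all $x\in D\setminus\sN$.

\begin{theorem}\label{holder}
Let Assumptions \ref{ass1}, \ref{ass2}(a) and \ref{ass2}(b) hold. There are $\alpha\in(0,1)$ and $C$, depending only on $d,\Lambda,K$, with the following property. If $z_0\in\bR^d$, $R\in(0,1]$, and $u$ is bounded on $\bR^d$ and harmonic in $B(z_0,R)$, then
\[
|u(x)-u(y)|\le C\|u\|_\infty\Big(\frac{|x-y|}{R}\Big)^{\alpha},\qquad x,y\in B(z_0,R/2)\setminus\sN.
\]
\end{theorem}

\begin{theorem}\label{harnack}
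Let Assumptions \ref{ass1} and \ref{ass2} hold. There is $C$, depending only on $d,\Lambda,K,\beta$, with the following property. If $z_0\in\bR^d$, $R\in(0,1]$, and $u$ is nonnegative and bounded on $\bR^d$ and harmonic in $B(z_0,R)$, then
\[
u(x)\le C\kappa R^{-\beta}\,u(y),\qquad x,y\in B(z_0,R/2)\setminus\sN.
\]
\end{theorem}

In \cite{Fo} the dependence on $R$ is left unspecified. Theorem \ref{harnack} shows that the inequality is scale invariant when $\beta=0$.

We use three textbook facts. The first two are the Sobolev and Poincar\'e inequalities
\[
\|f\|_{d/(d-1)}\le c\|\nabla f\|_1,\qquad
\av{|f-\av{f}{B}|^2}{B}\le cr^2\av{|\nabla f|^2}{B}.
\]
The former holds for $f\in W^{1,1}(\bR^d)$, with the $L^\infty$ norm if $d=1$. The latter holds for $f\in H^1(B)$, where $B$ is a ball of radius $r$. The third fact is the Dirichlet principle, which is valid for every regular Dirichlet form \cite[Theorems 4.6.5 and 1.5.2]{FOT}. It says that if $D$ is open and $g\in\sF\cap C_c(\bR^d)$, then $h(x)=\bE^x[g(X_{\tau_D});\tau_D<\infty]$ belongs to the extended Dirichlet space $\sF_e$, and $\sE(h,f)=0$ for all $f\in\sF$ with compact support in $D$. Here $\sF_e\cap L^2=\sF$.

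\section{Some estimates}

Assumption \ref{ass2}(c) is not used until Section 5. From now on, $\sup$ and $\inf$ of a function mean the essential supremum and infimum.

Let $\sH$ be the set of bounded functions of the form $f+\text{constant}$ with $f\in H^1(\bR^d)$. It is closed under products and under composition with Lipschitz functions, and \eqref{form} defines $\sE$ on it. Inequalities between its elements are understood almost everywhere. We call $u\in\sH$ a \emph{solution} in $D$ if $\sE(u,f)=0$ for all $f\in\sH$ with compact support in $D$. Constants are solutions. The following lemma reduces both theorems to statements about solutions, and is our only use of the process.

\begin{lemma}\label{red}
Let $D$ be a ball and $\tau=\tau_D$. For $x\notin\sN$ and Borel $A\subset\bR^d$, put $\nu_x(A)=\bP^x(\tau<\infty,\,X_\tau\in A)$.
\begin{enumerate}[(a)]
\item If $u$ is bounded and harmonic in $D$, then $u(x)=\int u\,d\nu_x$ for $x\in D\setminus\sN$.
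\item If $g\in C_c^1(\bR^d)$, then $h(x)=\int g\,d\nu_x$ is a solution in $D$. Moreover, $\inf_Uh\le h(x)\le\sup_Uh$ for every $x\in D\setminus\sN$ and every open $U\ni x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{norms}, no nonzero element of $\sF$ has zero energy. By the spectral theorem, the semigroup therefore satisfies $P_t1_D\to0$ in $L^2$ as $t\to\infty$. Since $0\le P_t1_D\le1$ and $p(1,x,\cdot)$ is integrable,
\[
\bP^x(\tau>t+1)\le\int p(1,x,y)P_t1_D(y)\,dy\longrightarrow0 .
\]
Thus $\tau<\infty$ a.s., and we let $t\to\infty$ in $u(x)=\bE^xu(X_{t\wedge\tau})$.

(b) The function $h$ is bounded and equals $g$ a.e.\ outside $\overline D$. Hence $h\in L^2$, and $h$ is a solution by the Dirichlet principle. The Markov property gives
\[
h(x)=\bE^x[h(X_t);t<\tau]+\bE^x[g(X_\tau);\tau\le t].
\]
On the event $\{t<\tau,\ X_t\in U\}$ we have $\inf_Uh\le h(X_t)\le\sup_Uh$ a.s., because $X_t$ has a density. By right continuity, the probability of this event tends to $1$ as $t\downarrow0$.
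\end{proof}

Fix a center $x_0$, write $B_r=B(x_0,r)$, and let $r\le1$. Let $\eta_r:\bR^d\to[0,1]$ be a $(2/r)$-Lipschitz function equal to $1$ on $B_r$ and to $0$ outside $B_{3r/2}$. If $f\in\sH$ vanishes outside a bounded set $A$, then
\begin{equation}\label{cut}
|\sE(\eta_r,f)|\le cr^{-1}|A|^{1/2}\sE(f,f)^{1/2}.
\end{equation}
Indeed, only points of $A$, and pairs $(x,y)$ with $x\in A$ or $y\in A$, contribute to $\sE(\eta_r,f)$. So \eqref{cut} follows from the Cauchy--Schwarz inequality, the bound $|\eta_r(x)-\eta_r(y)|\le(2/r)(1\wedge|x-y|)$ and \eqref{levy}.

For $g\ge0$ put $Tg(x)=\int g(y)J(x,y)\,dy$. Directly from \eqref{form} and the symmetry of $J$,
\begin{equation}\label{disj}
\sE(g,f)=-2\int f\,Tg\,dx\qquad\text{if }f,g\in\sH,\quad f,g\ge0,\quad fg=0.
\end{equation}

The first estimate is a maximum principle.

\begin{proposition}\label{max}
Let $r\le1$, $M>0$, and let $v$ be a solution in $B_r$. Suppose that $v\le M$ and $T(v-M)^+\le Mr^{-2}$ on $B_r$. Then
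\[
\sup_{B_{r/2}}v\le cM\left(\frac{|B_r\cap\{v>0\}|}{|B_r|}\right)^{1/d}.
\]
\end{proposition}

\begin{proof}
Let $\eta=\eta_{r/2}$ and
\[
w=v-(v-M)^+-M(1-\eta).
\]
Then $w\le v$ everywhere, $w=v$ on $B_{r/2}$, and $w\le0$ outside $B_{3r/4}$. For $s\ge0$ let $f=(w-s)^+$ and $A_s=\{w>s\}\subset B_{3r/4}$. The inequalities of H\"older and Sobolev, with \eqref{norms}, give
\begin{equation}\label{sob}
\|f\|_1\le c|A_s|^{1/d}\|\nabla f\|_1\le c|A_s|^{1/d+1/2}\sE(f,f)^{1/2}.
\end{equation}
We have $\sE(f,f)\le\sE(w,f)$, since $t\mapsto(t-s)^+$ is nondecreasing and $1$-Lipschitz. Using $\sE(v,f)=0$ and \eqref{disj}, and then \eqref{sob}, $|A_s|^{1/d}\le cr$ and \eqref{cut}, we get
\[
\sE(f,f)\le 2Mr^{-2}\|f\|_1+M\sE(\eta,f)\le cMr^{-1}|A_s|^{1/2}\sE(f,f)^{1/2}.
\]
Inserting this into \eqref{sob} yields, with $\theta=cM/r$,
\[
F(s):=\int(w-s)^+dx\le\theta|A_s|^{1+1/d}.
\]
The function $F$ is Lipschitz, and $-F'(s)=|A_s|\ge(F(s)/\theta)^{d/(d+1)}$ for a.e.\ $s$. Hence, as long as it is positive, $(F/\theta)^{1/(d+1)}$ decreases at rate at least $1/((d+1)\theta)$. Its value at $s=0$ is at most $|A_0|^{1/d}$. Therefore $\sup w\le(d+1)\theta|A_0|^{1/d}$, and $A_0\subset B_r\cap\{v>0\}$.
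\end{proof}

The second estimate controls $\log u$ and the long jumps together.

\begin{proposition}\label{log}
Let $r\le1$ and $u\in\sH$, with $\inf_{\bR^d}u>0$. Suppose that $u$ is a solution in $B_{2r}$, or more generally that $\sE(u,f)\ge-r^{-2}\int uf\,dx$ for all nonnegative $f\in\sH$ with compact support in $B_{2r}$. Then
\begin{equation}\label{log1}
\av{|\nabla\log u|^2}{B_r}+\av{\frac{T(u1_{B_{2r}^c})}{u}}{B_r}\le c_1r^{-2}.
\end{equation}
Consequently the geometric mean $m=\exp\av{\log u}{B_r}$ satisfies
\begin{equation}\label{log2}
\big|B_r\cap\{|\log(u/m)|\ge t\}\big|\le c_2t^{-2}|B_r|,\qquad t>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\eta_r$ and $g=\eta/u$. Expanding the integrands gives
\begin{align*}
\sE(ug,ug)-\sE(u,ug^2)={}&\frac12\int u^2\,\nabla g\cdot a\nabla g\,dx\\
&+\iint u(x)u(y)(g(x)-g(y))^2J(x,y)\,dx\,dy .
\end{align*}
The left side is at most $\sE(\eta,\eta)+r^{-2}\int\eta^2dx\le cr^{-2}|B_r|$, by \eqref{cut} with $f=\eta$. Both integrands on the right are nonnegative. On $B_r$ we have $u\nabla g=-\nabla\log u$. For $x\in B_r$ and $y\notin B_{2r}$ we have $u(x)u(y)(g(x)-g(y))^2=u(y)/u(x)$. This proves \eqref{log1}, and \eqref{log2} follows by the inequalities of Poincar\'e and Chebyshev.
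\end{proof}

\section{The Regularity Theorem}

\begin{lemma}\label{growth}
There is $\epsilon\in(0,1)$, depending only on $d,\Lambda,K$, with the following property. Let $r\le1$, and let $v$ be a solution in $B_{2r}$ such that $v\ge0$ and $2Tv^-\le\epsilon r^{-2}$ on $B_{2r}$. If $|B_r\cap\{v\ge1/2\}|\ge|B_r|/2$, then $v\ge\epsilon/2$ on $B_{r/2}$.
\end{lemma}

\begin{proof}
By \eqref{disj} with $g=v^-$, Proposition \ref{log} applies to $u=v+v^-+\epsilon\ge\epsilon$. Since $u\ge1/2$ on half of $B_r$, \eqref{log2} with $t=2\sqrt{c_2}$ gives $m\ge c_3$. If $2\epsilon<c_3$, a second use of \eqref{log2} gives
\[
|B_r\cap\{v<\epsilon\}|\le c_2\Big(\log\frac{c_3}{2\epsilon}\Big)^{-2}|B_r|.
\]
Now apply Proposition \ref{max} to $\epsilon-v$ with $M=\epsilon$. For $\epsilon$ small enough, it gives $\epsilon-v\le\epsilon/2$ on $B_{r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
First let $u$ be a solution in $D=B(z_0,R)$ with $|u|\le1$. Fix the center $x_0\in B(z_0,R/2)$ and put $\omega(s)=\sup_{B_s}u-\inf_{B_s}u$. Choose $b\ge4$ with $8K\le\epsilon b^2$, define $\alpha\in(0,1)$ by $(4b)^{-\alpha}=1-\epsilon/2$, and let $L=2(2b/R)^\alpha$. We claim that
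\begin{equation}\label{osc}
\omega(s)\le Ls^\alpha\qquad\text{for all }s>0.
\end{equation}
This is clear for $s\ge R/(2b)$. So it suffices to assume \eqref{osc} for $s\ge r/2$, where $r\le R/b$, and to deduce it for $s\ge r/4$.

The solution $v=(u-\inf_{B_{br}}u)/(L(br)^\alpha)$ has values in $[0,1]$ on $B_{br}$. Replacing $v$ by $1-v$ if necessary, we may assume that $v\ge1/2$ on at least half of $B_r$. Since $\omega\le2\le L$ and $br\le1$, the induction hypothesis gives, for a.e.\ $y\notin B_{br}$ and all $x\in B_{2r}$,
\[
v^-(y)\le\Big(\frac{1\wedge|y-x_0|}{br}\Big)^{\alpha}
\le\Big(\frac{1\wedge|y-x_0|}{br}\Big)^{2}
\le\frac{4(1\wedge|y-x|^2)}{(br)^2}.
\]
By \eqref{levy}, $2Tv^-\le\epsilon r^{-2}$ on $B_{2r}\subset D$. Lemma \ref{growth} now yields
\[
\omega(r/2)\le(1-\epsilon/2)L(br)^\alpha=L(r/4)^\alpha,
\]
which proves the claim.

Let $x,y\in B(z_0,R/2)\setminus\sN$, and let $g\in C_c^1(\bR^d)$ with $|g|\le1$. Apply \eqref{osc} to the function $h$ of Lemma \ref{red}(b), with $x_0=x$ and $s\downarrow|x-y|$. We get $|\int g\,d\nu_x-\int g\,d\nu_y|\le L|x-y|^\alpha$. So $\nu_x-\nu_y$ has total variation at most $L|x-y|^\alpha$, and Lemma \ref{red}(a) finishes the proof.
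\end{proof}

\section{The Harnack Inequality}

We now use Assumption \ref{ass2}(c), and begin by comparing a solution with its geometric mean on one ball.

\begin{proposition}\label{local}
Let $r\le1/2$, let $u$ be a solution in $B_{2r}$ with $\inf_{\bR^d}u>0$, and let $m=\exp\av{\log u}{B_r}$. Then for every $\delta>0$,
\[
\inf_{B_{r/2}}u\ge cm,\qquad\quad
\sup_{B_{r/2}}u\le\delta\sup_{B_{2r}}u+C_\delta k_{2r}m,
\]
where $C_\delta$ depends only on $\delta,d,\Lambda,K$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{max} with $M=e^{-t}m$ and $v=M-u$, so that $(v-M)^+=0$. By \eqref{log2}, $M-u\le ct^{-2/d}M$ on $B_{r/2}$. Choosing $t$ with $ct^{-2/d}=1/2$ gives the lower bound.

For the upper bound, let $H=T(u1_{B_{2r}^c})$. By Assumption \ref{ass2}(c), $H(x)\le k_{2r}H(y)$ for $x,y\in B_r$. Hence, by Jensen's inequality and \eqref{log1},
\[
\frac{H(x)}{m}\le H(x)\av{1/u}{B_r}\le k_{2r}\av{H/u}{B_r}\le c_1k_{2r}r^{-2},\qquad x\in B_r.
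\]
Take $M=\sup_{B_{2r}}u+c_1k_{2r}m$ and $v=u-e^tm$. Then $(v-M)^+\le u1_{B_{2r}^c}$, so $T(v-M)^+\le H\le Mr^{-2}$ on $B_r$. Proposition \ref{max} and \eqref{log2} give
\[
\sup_{B_{r/2}}u\le e^tm+ct^{-2/d}M .
\]
Choose $t$ with $ct^{-2/d}=\delta$, and recall that $k_{2r}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
We may take $z_0=0$. First let $u$ be a solution in $D=B(0,R)$ with $\inf_{\bR^d}u>0$. For $x\in D$ put
\[
\phi(x)=1-\frac{|x|}{R},\qquad r(x)=\frac{R-|x|}{4},\qquad m(x)=\exp\av{\log u}{B(x,r(x))}.
\]
The ball $B(x,2r(x))$ lies in $D$, and $\phi(x)/2\le\phi\le2\phi(x)$ on it. After multiplying $u$ by a constant, we may assume that $m(0)=1$.

\medskip\noindent{\it Step 1: the geometric means.} The number $\log m(x)$ is the average of $\log u(x+r(x)z)$ over $z\in B(0,1)$. Differentiate along the ray $x_s=sx/|x|$ and use \eqref{log1}. With $\gamma=5\sqrt{c_1}$, we obtain
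\[
|\log m(x)|\le\frac54\int_0^{|x|}\av{|\nabla\log u|}{B(x_s,r(x_s))}ds
\le\int_0^{|x|}\frac{\gamma\,ds}{R-s}=\gamma\log\frac1{\phi(x)} .
\]
The first inequality is the chain rule when $\log u$ is smooth. It extends to $\log u\in H^1(D)$ by approximation, because $r(x_s)\ge r(x)>0$. Thus
\begin{equation}\label{means}
\phi^{\gamma}\le m\le\phi^{-\gamma}\qquad\text{on }D.
\end{equation}
The lower bound of Proposition \ref{local}, applied around each point of $B(0,R/2)$, now gives
\begin{equation}\label{lower}
\inf_{B(0,R/2)}u\ge c2^{-\gamma}.
\end{equation}

\medskip\noindent{\it Step 2: the upper bound.} Let $n=\gamma+\beta$ and $S=\sup_D\phi^nu$, which is finite. By \eqref{means}, $k_{2r(x)}m(x)\le2^\beta\kappa R^{-\beta}\phi(x)^{-n}$. Also $u\le2^n\phi(x)^{-n}S$ on $B(x,2r(x))$. So Proposition \ref{local} gives, for every $x\in D$,
\[
\sup_{B(x,r(x)/2)}\phi^nu\le4^n\delta S+2^{n+\beta}C_\delta\,\kappa R^{-\beta}.
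\]
The right side does not depend on $x$, so it bounds $S$. Taking $\delta=4^{-n}/2$, we get $S\le2^{n+\beta+1}C_\delta\,\kappa R^{-\beta}$. On $B(0,R/2)$ we have $u\le2^nS$. Together with \eqref{lower}, this proves
\begin{equation}\label{ess}
\sup_{B(0,R/2)}u\le C\kappa R^{-\beta}\inf_{B(0,R/2)}u,\qquad C=C(d,\Lambda,K,\beta).
\end{equation}

\medskip\noindent{\it Step 3: harmonic functions.} Let $x,y\in B(0,R/2)\setminus\sN$ and $0\le g\in C_c^1(\bR^d)$, and let $h$ be as in Lemma \ref{red}(b). Apply \eqref{ess} to $h+\sigma$ and let $\sigma\downarrow0$. By that lemma,
\[
\int g\,d\nu_x\le C\kappa R^{-\beta}\int g\,d\nu_y .
\]
Hence $\nu_x\le C\kappa R^{-\beta}\nu_y$ as measures, and the theorem follows from Lemma \ref{red}(a).
\end{proof}

\end{document}
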